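\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,bottom=2cm]{geometry}
\usepackage{float}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
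\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title[Fusion Systems in non-defining characteristic]{Fusion Systems on Sylow $p$-subgroups of alternating groups and groups of Lie type in non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\geq5$, we classify the simple fusion systems on Sylow $p$-subgroups of alternating groups and of groups of Lie type in characteristic other than $p$, in every rank, and we describe the corefree systems in terms of them. Together with earlier work, this determines the simple fusion systems on a Sylow $p$-subgroup of every finite simple group that is not of Lie type in characteristic $p$. The main step shows that a saturated fusion system on one of these $p$-groups, if it has no abelian subgroup of index at most $p$, is determined by a Weyl group and a set of walls.
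\end{abstract}

\maketitle

\section{Introduction}
A finite group $G$ with Sylow $p$-subgroup $S$ gives rise to a saturated fusion system $\calF_S(G)$, which we also denote by $\calF_p(G)$. Saturated fusion systems that do not arise in this way are \emph{exotic}, and a system $\calF$ is \emph{corefree} if $O_p(\calF)=1$. Many exotic systems were found by taking a Sylow $p$-subgroup of a finite simple group and asking which other fusion systems it supports.

For the sporadic groups at odd primes, Gautam \cite{Gau1,Gau2} has recently given the last part of the answer. We consider the same question for the alternating groups and for the groups of Lie type in characteristic different from $p$. Their Sylow subgroups have unbounded rank and derived length. The simple systems are known when $S$ has an abelian subgroup of index $p$ \cite{RV,O1,COS,OR1}. We settle all the remaining cases for $p\geq5$.

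\begin{theorem}\label{thm-1}
Let $p\geq5$, and let $S$ be a Sylow $p$-subgroup of an alternating group or of a simple group of Lie type in characteristic other than $p$. Assume that $S$ has no abelian subgroup of index at most $p$. If $\calF$ is a simple fusion system on $S$, then one of the following holds, with $n\geq2p$:
\begin{enumerate}
\item $\calF$ is realized by $\Alt(pn)$;
\item $\calF$ is realized by $\PSL_n(q)$, by $\mathrm P\Omega^+_{2n}(q)$ or (for $p=5$) by $E_8(q)$, where $q\equiv1\pmod p$;
\item $\calF\cong O^{p'}(\calF_p(\GL_{mn}(q)))$, where $q$ has order $m\geq3$ modulo $p$, and $\calF$ is exotic.
\end{enumerate}
\end{theorem}

Write $S_{n,k}$ for a Sylow $p$-subgroup of $C_{p^k}\wr\Sym(n)$. The groups $S$ in Theorem \ref{thm-1} fall into the three types of Table \ref{tbl:count}.

\begin{theorem}\label{thm-2}
Let $S$ be as in Theorem \ref{thm-1}, and let $\calF$ be a corefree saturated fusion system on $S$.
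\begin{enumerate}
\item If $S$ has type \textup{II} or \textup{III}, then $\calF$ is realized by an extension of $\PSL_n(q)$ or $E_8(q)$, respectively, by a group of field automorphisms.
\item If $S=S_{n,k}$, then $\calF$ has a normal subsystem $\calF_1\times\dots\times\calF_s$ on a centric subgroup $S_{n_1,k}\times\dots\times S_{n_s,k}$, where $n=n_1+\dots+n_s$ and $n_j\geq p$. If $n_j\geq2p$, then $\calF_j$ is one of the simple systems of Theorem \ref{thm-1}. Otherwise, $\calF_j$ is one of the reduced systems classified in \cite{O1,COS,OR1}.
\end{enumerate}
\end{theorem}

\noindent Both results are proven for types II and III in Theorem \ref{thm:psl}, and for type I in Theorem \ref{thm:wreath} and Corollary \ref{cor:simple}. The table counts the simple systems. In it, $D$ is the number of positive divisors of $p-1$, and $\varepsilon\in\{0,1,2\}$ is the number of the conditions $k=1$ and $p\nmid n+1$ that hold.

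\begin{table}[H]
\centering
\begin{tabular}{c|l|c|c|c}
Type & $S$ is a Sylow $p$-subgroup of & Simple & Exotic & Reference\\ \hline
I & $C_{p^k}\wr\Sym(n)$, $n\geq2p$ & $D-1+\varepsilon$ & $D-2$ & Section \ref{sec:wreath}\\
II & $\PSL_n(q)$, $p\mid(n,q-1)$, $n\geq2p$ & $1$ & $0$ & Section \ref{sec:psl}\\
III & $E_8(q)$, $p=5$, $q\equiv\pm1\pmod5$ & $1$ & $0$ & Section \ref{sec:psl}
\end{tabular}
\caption{The number of simple, and of simple exotic, fusion systems on $S$.}\label{tbl:count}
\end{table}

The sporadic cases for $p\geq5$ were finished by van Beek \cite{vB2} and are listed in \cite[Table 1]{Gau2}. Hence, for $p\geq5$, the simple fusion systems on a Sylow $p$-subgroup are now known for every finite simple group that is not of Lie type in characteristic $p$. For defining characteristic, see the treatment of rank two in \cite{vB1}.

Oliver \cite{O1}, Craven, Oliver and Semeraro \cite{COS}, and Oliver and Ruiz \cite{OR1} found a great variety of exotic systems on $p$-groups with an abelian subgroup of index $p$. Question Q1 of \cite{OR1} asks for a much less restrictive class of simple systems that can still be classified. Theorem \ref{thm-1} treats such a class, and shows that the variety disappears within it once the index exceeds $p$. The only simple exotic systems left are those of Broto and M{\o}ller \cite{BM} and Ruiz \cite{Ru}.

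Our method rests on a rigidity theorem that applies to all saturated systems. The group $S$ has a unique abelian subgroup $T$ of largest order, which plays the role of a maximal torus. The \emph{walls} of $\calF$ are certain subgroups of $T$ that play the role of kernels of roots (Definition \ref{def:wall}).

\begin{theorem}\label{thm-3}
Let $S$ be as in Theorem \ref{thm-1}. A saturated fusion system $\calF$ on $S$ is determined up to isomorphism by the subgroup $\Aut_\calF(T)$ of $\Aut(T)$ and the set of walls of $\calF$.
\end{theorem}

\noindent This is proven as Corollary \ref{cor:rigid}, without the classification of finite simple groups. It is a finite analogue of the theorem that a $p$-compact group is determined by its maximal torus normalizer when $p$ is odd \cite{AGMV}.

The starting point is the observation in \cite[Section 3]{Gau2}, which develops \cite[Lemma 2.3]{O3}, that an essential subgroup becomes the centralizer of an element in a suitable quotient. Lemma \ref{lm:key} is a version of this relative to $T$. Its proof maximizes an intersection with $T$, a device also used by Oliver in \cite{O2}. Our two types of wall correspond to the classes $\calB$ and $\calH$ of essential subgroups in \cite{O1}. Proposition \ref{prp:factor}, which identifies the Weyl groups, does use the classification. It is closely related to Craven's work \cite{CraJ} on elements with one non-trivial Jordan block, but a bound on the dimension allows a direct proof here.

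We do not treat $p=2$ or $p=3$. Theorem \ref{thm-1} fails at $p=3$, where ${}^2E_6(2)$ and $\mathrm{Fi}_{22}$ have isomorphic Sylow subgroups. In Theorem \ref{thm-2}(2) we do not enumerate the extensions of $\calF_1\times\dots\times\calF_s$, which include wreath products.

Section \ref{sec:background} describes the groups $S$ and collects background results. Section \ref{sec:walls} proves Theorem \ref{thm-3}, and Section \ref{sec:weyl} finds the possible Weyl groups. Sections \ref{sec:psl} and \ref{sec:wreath} carry out the classification. Appendix \ref{sec:app} compares degrees of representations.

Maps are written on the right, and $c_g$ is conjugation by $g$. Our notation for fusion systems is that of \cite{AKO}. For $m\mid p-1$, the group $G(m,1,d)$ consists of the monomial $d\times d$ matrices whose non-zero entries are $m$th roots of unity, and $G(m,m,d)$ is the subgroup in which these entries have product $1$. Throughout, $p\geq5$.

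\section{Background}\label{sec:background}

\subsection{Group Theory}
We use coprime action, Thompson's $A\times B$ lemma and Thompson's replacement theorem as in \cite{Gor}.

\begin{notation}\label{not:S}
Let $k\geq1$. We consider groups $S=T\rtimes P$ of three types.
\begin{itemize}
\item[(I)] $n\geq2p$, $P\in\Syl_p(\Sym(n))$ and $T=(\Z/p^k)^n$. Thus $S=S_{n,k}$.
\item[(II)] $n\geq2p$, $p\mid n$, $P\in\Syl_p(\Sym(n))$, and $T$ is the image in $(\Z/p^k)^n/\gen{(1,\dots,1)}$ of the vectors with coordinate sum zero.
\item[(III)] $p=5$, $P\in\Syl_5(W(E_8))$ and $T=\Lambda/5^k\Lambda$, where $\Lambda$ is the $E_8$ root lattice.
\end{itemize}
In types I and II, let $X_1,\dots,X_a$ be the subgroups of $P$ generated by a $p$-cycle, so that $a=\lfloor n/p\rfloor$. In type III, let $a=2$ and write $P=X_1\times X_2$, where the factors are generated by Coxeter elements of two orthogonal subsystems $A_4$. In this case we say that $1\neq x\in P$ has one cycle if $x\in X_1\cup X_2$, and two cycles otherwise. Set $V:=\Omega_1(T)$, $T_i:=[T,X_i]$ and $X_I:=\prod_{i\in I}X_i$ for $I\subseteq\{1,\dots,a\}$.
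\end{notation}

\begin{lemma}\label{lm:sylow}
Every group $S$ in Theorem \ref{thm-1} has type \textup{I}, \textup{II} or \textup{III}.
\end{lemma}
\begin{proof}
See \cite{Weir} and \cite[Theorem 4.10.2]{GLS}. Type II comes from $\PSL^\epsilon_n(q)$ with $p\mid(n,q-\epsilon)$, and the other classical groups and the alternating groups give type I. Among the exceptional groups, only $E_8(q)$ with $p=5$ and $q\equiv\pm1\pmod 5$ has a Sylow $p$-subgroup with no abelian subgroup of index at most $p$.
\end{proof}

From now on, $S$ is as in Notation \ref{not:S} unless we say otherwise.

\begin{lemma}\label{lm:S}
The following hold.
\begin{enumerate}
\item As a $(\Z/p^k)X_i$-module, $T$ is the direct sum of a free module of rank one and a trivial module. Hence $T_i$ is uniserial of length $k(p-1)$, its submodule of order $p^2$ has exponent $p$, and $C_{T_i}(X_i)=\gen{z_i}$ has order $p$. Each element of order $p$ in $TX_i\setminus T$ is $T$-conjugate into $C_T(X_i)X_i$.
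\item $[T_i,X_j]=1$ for $i\neq j$. In types \textup{II} and \textup{III}, the $z_i$ can be chosen so that $z_1\cdots z_a=1$ and no proper non-empty subproduct is trivial.
\item An element of order $p$ in $P$ with $c$ non-trivial cycles has at least $c$ non-trivial Jordan blocks on $V$. So the $X_i$ are the only subgroups of order $p$ in $P$ with a single such block.
\item If $g\in N_P(X_I)$ and $[C_V(X_I),g,g]=1$, then $g\in X_I$. Here $I$ may be empty.
\item Let $B\leq P$ be abelian, let $Z\leq C_T(B)$, and let $x\in B$ have order $p$. If $C_{T/Z}(x)=C_{T/Z}(B)$ has order $|B|$, then $B=X_I$ for some $I$, and $x$ projects non-trivially to each $X_i$ with $i\in I$.
\item $T$ is the unique abelian subgroup of largest order in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In types I and II, the difference of two basis vectors, exactly one of which is moved by $X_i$, generates a free submodule containing $T_i$. In type III, the image of the lattice of a parabolic subsystem $A_5\supset A_4$ is such a submodule. It is a direct summand because $(\Z/p^k)X_i$ is self-injective. Thus $T_i\cong\Z[\zeta_p]/(p^k)$, which gives the assertions about $T_i$. If $1\ne x\in X_i$, $u\in T$ and $(ux)^p=1$, then $u$ has trivial norm, so $u\in T_iC_T(X_i)$. Conjugation by $T$ removes the factor in $T_i$.

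(2) The first statement is clear. In type II, take $z_i$ to be $p^{k-1}$ times the indicator vector of the support of $X_i$. In type III, take a glue vector $\omega_1+\omega_2\in\Lambda$ for $A_4\oplus A_4$, and let $z_i$ be the image of $5^k\omega_i$.

(3) In types I and II, $V$ has the deleted permutation module as a section. So $\dim[V,x]\geq c(p-1)-2>(c-1)(p-1)$, and each block contributes at most $p-1$. In type III, an element with two cycles makes $\Lambda$ a free $\Z[\zeta_5]$-module of rank two, so it has two blocks of size $4$.

(4) Consider types I and II. Suppose that $g\in P$ preserves a partition of $\{1,\dots,n\}$ and moves a part $\Delta$. If $v=p^{k-1}(1_\Delta-1_{\Delta g})$, then $v(g-1)^2$ is non-zero on $\Delta$ and zero on $\Delta g^4$. Thus $g$ is not quadratic on the elements of $V$ that are constant on the parts. Applying this to the orbits of $X_I$, we see that the element $g$ in (4) fixes each orbit, so $g\in X_I$. In type III, each non-trivial element of $P$ has a block of size at least $4$ on $V$, and each element of $P\setminus X_1$ has one on $[V,X_2]\leq C_V(X_1)$. The same holds with the indices exchanged.

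(5) Let $x$ have $c$ non-trivial cycles. By (3),
\[|B|=|T:Z[T,x]|\geq|T:C_T(x)[T,x]|=|C_T(x)\cap[T,x]|\geq p^c.\]
Also $[C_T(x),B,B]=1$. In types I and II, the argument for (4) shows that $B$ fixes every orbit of $x$. So $B$ lies in the group of order $p^c$ generated by the cycles of $x$, and equals it. In type III, we use (4) if $c=1$, and $B=P$ if $c=2$.

(6) Otherwise, choose an abelian subgroup $A\neq T$ of largest order with $|A\cap T|$ maximal. By the replacement theorem \cite[Theorem 8.2.5]{Gor}, $T$ normalizes $A$. Then $[T,A,A]=1$, so $A\leq T$ by (4), a contradiction.
\end{proof}

\subsection{Fusion Systems}
In this subsection, $\calF$ is a saturated fusion system on an arbitrary finite $p$-group $S$.

\begin{theorem}[Alperin--Goldschmidt]\label{thm:alp}
The automorphisms of $S$ and of the essential subgroups generate $\calF$. If $E$ is essential, then the automorphisms of $E$ that extend in $\calF$ to larger subgroups generate a subgroup whose image in $\Out_\calF(E)$ is strongly $p$-embedded. A weakly closed subgroup that lies in every essential subgroup is normal in $\calF$.
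\end{theorem}
\begin{proof}
See \cite[I.3.3, I.3.5 and I.4.5]{AKO}.
\end{proof}

\begin{lemma}\label{lm:normal}
Let $\calG$ be a weakly normal subsystem of $\calF$. Then $O^{p'}(\calG)$ is normal in $\calF$, and $O_p(\calG)\leq O_p(\calF)$. If $\calG$ is a system on $S$, then it has index prime to $p$ in $\calF$. The operation $O^{p'}$ commutes with direct products.
\end{lemma}
\begin{proof}
See \cite{CraN}, \cite[Chapter 5]{Cra}, \cite[Section I.7]{AKO} and \cite[Section 3]{AOV}.
\end{proof}

\begin{theorem}\label{thm:known}
Let $G$ be a finite simple group whose Sylow $p$-subgroup is not normal in $\calF_p(G)$. Then $O^{p'}(\calF_p(G))$ is simple. If $q$ has order $m\geq3$ modulo $p$ and $n\geq p$, then $O^{p'}(\calF_p(\GL_{mn}(q)))$ is simple and exotic, and has index $m$ in $\calF_p(\GL_{mn}(q))$.
\end{theorem}
\begin{proof}
As $p\geq5$, this is contained in \cite[Theorem A]{OR2} and \cite[Theorem B]{Ru}.
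\end{proof}

\begin{lemma}\label{lm:extend}
Let $Y\trianglelefteq E\leq S$ with $Y$ centric in $\calF$. Let $\tau\in\Aut_\calF(E)$ be an involution with $[E,\tau]\leq Y$, and set $C:=C_E(\tau)$. Suppose that $\sigma\in\Aut_\calF(Y)$ satisfies $\sigma^2=\tau|_Y$, centralizes $C\cap Y$ and commutes with $\Aut_C(Y)$. Then $\sigma$ extends to an $\calF$-automorphism of $E=YC$ that centralizes $C$.
\end{lemma}
\begin{proof}
Since $\sigma$ normalizes $\Aut_E(Y)$, it extends to some $\psi\colon E\to S$. For $c\in C$ we have $c^{-1}(c\psi)\in C_S(Y)\leq Y$. So $\psi$ and $\tau$ lie in
\[\Gamma:=\{\gamma\in\Aut_\calF(E)\mid[E,\gamma]\leq Y,\ \gamma|_Y\in\gen\sigma\}.\]
The kernel of $\Gamma\to\gen\sigma$ is a $p$-group. Hence a Sylow $2$-subgroup of $\Gamma$ containing $\tau$ is generated by an extension of $\sigma$. This extension normalizes $C$ and centralizes $C\cap Y$ and $C/(C\cap Y)$. Therefore it centralizes $C$.
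\end{proof}

\section{Recovering a fusion system from its walls}\label{sec:walls}
In this section, we find generators for a saturated fusion system that depend only on data attached to $T$. The first lemma holds for every finite $p$-group $S$ with an abelian normal subgroup $T$.

\begin{lemma}\label{lm:key}
Let $\calF$ be saturated on $S$, and let $E$ be essential with $T\nleq E$. Let $\Aut_S(E)\leq M<\Aut_\calF(E)$, with $M/\Inn(E)$ strongly $p$-embedded in $\Out_\calF(E)$. Set $A:=E\cap T$. Then there is $\alpha\in\Aut_\calF(E)\setminus M$ such that $B:=A\alpha$ and $Z:=A\cap B$ have the following properties.
\begin{enumerate}
\item $Z<A$, $\alpha$ centralizes $Z$, and $|A\cap A\gamma|\leq|Z|$ for all $\gamma\in\Aut_\calF(E)\setminus M$.
\item If $x\in B$ and $xZ$ has order $p$ in $Z(E/Z)$, then $C_{T/Z}(x)=C_{T/Z}(B)=A/Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two consequences of strong embedding. A $p$-subgroup of $\Aut_\calF(E)$ containing a non-inner element of $M$ lies in $M$. If $M\cap M^\gamma$ contains a non-inner $p$-element, then $\gamma\in M$.

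Since $T\nleq E$, there is $u\in N_T(E)\setminus A$, and $c_u$ is not inner because $E$ is centric. If $\gamma$ normalizes $A$, then $c_u$ and $c_u^\gamma$ centralize $A$ and $E/A$. They generate a $p$-group, so $\gamma\in M$.

Choose $\beta\notin M$ with $Z:=A\cap A\beta$ of largest order, and let $\alpha:=c_u^\beta$. Then $\alpha\notin M$, and $\alpha$ centralizes $A\beta\geq Z$. By maximality, $A\cap A\alpha=Z$. This proves (1).

The groups $A$ and $B$ are normal in $E$, so $[A,B]\leq Z$. Suppose that $C_{T/Z}(x)>A/Z$. As this group is $E$-invariant, there is $v\in N_T(E)\setminus A$ with $[v,x]\in Z$. Then $\alpha c_v\alpha^{-1}$ lies outside $M$ and normalizes the subgroup $(Z\gen x)\alpha^{-1}$ of $A$, which has order $p|Z|$. This contradicts (1).
\end{proof}

We return to Notation \ref{not:S} and fix a saturated fusion system $\calF$ on $S$. Set $W:=\Aut_\calF(T)$, so that $P\in\Syl_p(W)$. By Lemma \ref{lm:S}(6), $T$ is centric and weakly closed. By Gasch\"utz's theorem, a model for $N_\calF(T)$ splits over $T$. After applying an automorphism of $S$ that centralizes $T$ and $S/T$, we may and do assume that
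\[N_\calF(T)=\calF_S(T\rtimes W).\]

Let $\calC$ be the set of $W$-conjugates of $X_1,\dots,X_a$. By Lemma \ref{lm:S}(3), the $X_i$ are the only members of $\calC$ in $P$. So distinct members of $\calC$ that generate a $p$-group are simultaneously conjugate to distinct subgroups $X_i$. Lemma \ref{lm:S}(4) now gives:
\begin{equation}\label{eq:quad}
\text{if }g\in N_W(X_I)\text{ is a $p$-element and }[C_V(X_I),g,g]=1,\text{ then }g\in X_I.
\end{equation}

\begin{definition}\label{def:wall}
A subgroup of $S$ is \emph{toral} if it is $\calF$-conjugate to a subgroup of $T$. A subgroup of $T$ is \emph{singular} if one of its $W$-conjugates lies in a toral subgroup that is not contained in $T$. A \emph{wall} is a maximal singular subgroup. A \emph{root subgroup} is a member of $\calC$ that centralizes a wall.
\end{definition}

Since $T$ is abelian and weakly closed, the extension axiom has the following standard consequences. The fully centralized conjugates of a toral subgroup lie in $T$. Hence, if $A$ is toral, then some morphism defined on $N_S(A)$ maps $A$ into $T$. Also, every morphism between subgroups of $T$ is the restriction of an element of $W$.

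\begin{lemma}\label{lm:shape}
Apply Lemma \ref{lm:key} to a saturated subsystem of $\calF$ on a subgroup containing $T$. Then $BT=TX_I$ for some non-empty $I$, and $E$ permutes the $X_i$ with $i\in I$ transitively. The group $A/Z$ is the direct product of the subgroups $(A\cap T_i)Z/Z$ for $i\in I$, each of order $p$. Every non-trivial coset of $Z$ in $B$ contains an element of order $p$.
\end{lemma}
\begin{proof}
We have $B\cap T=Z$, so $BT/T$ has order $|A/Z|$. By Lemma \ref{lm:S}(5), $BT=TX_I$, and each $E$-fixed element of order $p$ in $X_I$ projects non-trivially to every factor. This implies transitivity.

For $u\in N_T(E)\setminus A$, the map $b\mapsto[u,b]$ induces an $E$-homomorphism $B/Z\to A/Z$. By Lemma \ref{lm:key}(2), its kernel has no non-trivial $E$-fixed element, so it is an isomorphism. It maps $X_i$ into $(A\cap T_i)Z/Z$, which has order at most $p$ because $T_i$ is uniserial. This gives the direct product. Since $Z\cap T_i\leq\gen{z_i}$, the group $A\cap T_i$ has exponent $p$. So $Z$ has an elementary abelian complement in $A$, and applying $\alpha$ gives one in $B$.
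\end{proof}

We now describe a single wall. Suppose that $X\in\calC$ centralizes a wall $Z$. Define $A_X$ by $A_X/Z=C_{T/Z}(X)$, and set $Q_X:=(A_X\cap[T,X])X$ and $\gen{z_X}:=C_{[T,X]}(X)$.

\begin{proposition}\label{prp:wall}
Let $Z$ be a wall and $X\in\Syl_p(C_W(Z))$. Then $X\in\calC$, and the following hold.
\begin{enumerate}
\item $A_X=Z(Q_X\cap T)$ and $|A_X/Z|=p$. Either $Z=C_T(X)$, and we say that $Z$ has \emph{type $\calB$}, or $C_T(X)=Z\times\gen{z_X}$, and $Z$ has \emph{type $\calH$}.
\item Let $F_X$ consist of the elements of $N_W(X)\cap C_W(Z)$ that act on $X$ and $A_X/Z$ by mutually inverse scalars. Then $F_X$ is a Frobenius group of order $p(p-1)$, and $C_T(F_X)=Z$.
\item Assume $X\leq P$. A \emph{frame} for $X$ is a $T$-conjugate $(Q,t)$ of a pair $(Q_X,t_0)$, where $t_0\in F_X$ is an involution. Given a frame, let $\Sigma$ be the group of all automorphisms of $ZQ$ that centralize $Z$, commute with $c_t$ and have determinant $1$ on $ZQ/Z$. Then $\Sigma$ normalizes $Q$, acts faithfully as $\SL_2(p)$ on $ZQ/Z$, and lies in $\Aut_\calF(ZQ)$.
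\end{enumerate}
\end{proposition}
\begin{proof}
Conjugating in $W$, we may assume that $X=C_P(Z)$. Then $Z$ is fully centralized, and $\calF':=C_\calF(Z)$ is saturated on $TX$. By the extension axiom, $Z$ lies in a toral subgroup not contained in $T$. A morphism taking this subgroup into $T$ can be adjusted by an element of $W$ to centralize $Z$. So $T$ is not normal in $\calF'$, and some $\calF'$-essential subgroup $E$ does not contain $T$.

Apply Lemma \ref{lm:shape} to any such $E$. The subgroup $A\cap B$ is singular and contains $Z$, so it equals $Z$. Suppose that $|I|\geq2$. Fix $i\in I$ and choose $v\in T_i$ with $[v,X_i]\leq A$ and $[v,X_i]\nleq Z$. This is possible because $A\cap T_i<T_i$. Then $B^v\leq AB$ is toral, $B^v\neq B$ and $B\cap B^v>Z$. So $(B^v)\alpha^{-1}$ is a toral subgroup not contained in $T$ whose intersection with $T$ properly contains $Z$. This is impossible, and therefore $I=\{i\}$.

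Now $|A/Z|=p$ and $C_T(X_i)\leq A$. By \eqref{eq:quad}, $N_X(X_i)=X_i$, so $X=X_i$. Part (1) follows, the two types occurring as $z_i\in Z$ or $z_i\notin Z$. Moreover, $E=AB$ has order $p^2|Z|$. By Lemma \ref{lm:S}(1), we may conjugate by $T$ so that $E=AX=ZQ_X$.

The kernel of the action of $\Aut_{\calF'}(E)$ on $E/Z\cong C_p^2$ is a normal $p$-subgroup, so it equals $\Inn(E)$. The image contains transvections with centres $A/Z$ and $B/Z$, so it contains $\SL_2(p)$. Let $\lambda$ generate $\FF_p^\times$, and take an automorphism in $\calF'$ that acts as $\lambda$ on $A/Z$ and as $\lambda^{-1}$ on $E/A$. It extends to $N_{TX}(E)>E$. All $\calF'$-essential subgroups larger than $E$ contain $T$, so this extension is induced by $T\rtimes W$. Thus $F_X$ maps onto $\Aut(X)$. A $p'$-element of the kernel centralizes $X$ and $A\geq C_T(X)$, so it is trivial by the $A\times B$ lemma. The kernel is therefore $X$. Since $F_X$ acts non-trivially on $A/Z$, (2) holds.

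For (3), we may take $(Q,t)=(Q_X,t_0)$. As $t$ inverts $E/Z$ and centralizes $Z$, we have $Q=[E,t]$, and $c_t$ inverts every automorphism of $E$ that centralizes $Z$ and $E/Z$. So $\Sigma$ normalizes $Q$ and embeds in $\SL_2(p)$. By coprime action, the centralizer of $c_t$ in $\Aut_{\calF'}(E)$ covers $\SL_2(p)$. This proves (3).
\end{proof}

\begin{lemma}\label{lm:commute}
Each root subgroup $X$ centralizes exactly one wall $Z_X$. If $Z_X$ has type $\calH$, then $S$ has type \textup{I} and $k=1$. Set $N_X:=[T,F_X]F_X\leq T\rtimes W$, and let $X'\in\calC\setminus\{X\}$ commute with $X$. Then $[T,X']\leq Z_X$ and $[F_X,X']=1$. If $X'$ is also a root subgroup, then $[N_X,N_{X'}]=1$.
\end{lemma}
\begin{proof}
A wall of type $\calB$ contains every other wall centralized by $X$. Suppose that $X$ centralizes walls $Z$ and $Z'$ of type $\calH$. Take elements $h$ and $h'$ of the two Frobenius groups that act on $\gen{z_X}$ by the same non-trivial scalar. Then $h^{-1}h'$ centralizes $\gen{z_X}$ and $C_T(X)/\gen{z_X}$. Its $p'$-part centralizes $C_T(X)$, and its $p$-part lies in $X$ by \eqref{eq:quad}. So $h$ and $h'$ have the same fixed points on $C_T(X)$, and $Z=Z'$.

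We may assume that $X=X_i$ and $X'=X_j$, and we abbreviate $Z_i$, $F_i$ and $N_i$. In type $\calB$, clearly $T_j\leq Z_i$. In type $\calH$, each $X_l$ with $l\neq i$ normalizes $Z_i$ by uniqueness, so $z_l\in[C_T(X_i),X_l]\leq Z_i$. Since $z_i\notin Z_i$, Lemma \ref{lm:S}(2) shows that $S$ has type I. Hence $T_j=[C_T(X_i),X_j]\leq Z_i$. Also $z_i$ is not a $p$th power in $C_T(X_i)$, so $k=1$.

The group $[F_i,X_j]$ centralizes $Z_i$ and $T/Z_i$, so it is trivial by \eqref{eq:quad}. Suppose that $X_j$ is a root subgroup. Then $F_i$ and $F_j$ normalize each other, and $F_i\cap F_j\leq X_i\cap X_j=1$. So they commute. As $F_i$ centralizes both $X_j$ and $T_j$, we have $[T,F_i]\leq C_T(X_j)$, and hence $[T,F_i,F_j]\leq\gen{z_j}\leq Z_i$. For a $p'$-element $g\in F_i$, this gives $[T,g,F_j]\leq[T,g]\cap C_T(g)=1$. Such elements generate $F_i$, so $[T,F_i,F_j]=1$. By symmetry, $[N_i,N_j]=1$.
\end{proof}

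Let $I\neq\varnothing$ be such that $X_i$ is a root subgroup for each $i\in I$. Choose frames $(Q_i,t_i)$, with groups $\Sigma_i$. As $Q_i\gen{t_i}\leq N_i$, these subgroups commute pairwise. Set
\[Z_I:=\bigcap_{i\in I}Z_i,\qquad Y_I:=Z_I\prod_{i\in I}Q_i,\qquad t:=\prod_{i\in I}t_i.\]
Since $Q_j\cap T\leq Z_i$ for $j\neq i$, the group $Y_I/Z_I$ is the direct product of the groups $Q_iZ_I/Z_I\cong C_p^2$, and $(Y_I\cap T)/Z_I=C_{T/Z_I}(X_I)$. The involution $t$ inverts $Y_I/Z_I$ and centralizes $Z_I$.

\begin{definition}
Choose $\sigma_i\in\Sigma_i$ of order $4$ for each $i\in I$. Let $\sigma$ be the automorphism of $Y_I$ that centralizes $Z_I$ and acts as $\sigma_i$ on $Q_i$. Let $Z_I\leq C\leq N_S(Y_I)\cap C_S(t)$, and suppose that $\Aut_C(Y_I)$ commutes with $\sigma$. The extension of $\sigma$ to $Y_IC$ that centralizes $C$ is called an \emph{elementary automorphism}.
\end{definition}

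The set of elementary automorphisms depends only on $S$, $W$ and the walls.

\begin{lemma}\label{lm:elem}
The subgroup $Y_I$ is centric in $\calF$, and every elementary automorphism lies in $\calF$.
\end{lemma}
\begin{proof}
Set $A:=Y_I\cap T$, and let $K\leq W$ consist of the elements that centralize $Z_I$ and $A/Z_I$. Since $C_T(X_I)\leq A$, \eqref{eq:quad} shows that $X_I\in\Syl_p(K)$. Suppose that $A$ lies in a wall. A root subgroup centralizing that wall is $K$-conjugate to some $X_i$ with $i\in I$. This gives $A\leq Z_i$, which is false. So $A$ is not singular.

Let $Y':=Y_I\phi$ be a fully centralized conjugate of $Y_I$. As $Y'C_S(Y')$ normalizes $A\phi$, we may assume that $A\phi\leq T$. Then $\phi|_A=w|_A$ for some $w\in W$, and $Y'\cap T=Aw$ because $A$ is not singular. The image of $Y'C_S(Y')$ in $P$ lies in $K^w$, and the image of $Y'$ is already a Sylow subgroup of $K^w$. Hence $C_S(Y')\leq Y'T$ and $C_{T/Z_Iw}(Y')=Aw/Z_Iw$. If $yu\in C_S(Y')$ with $y\in Y'$ and $u\in T$, then $[u,Y']\leq[Y',Y']\leq Z_Iw$, so $u\in Aw$. Thus $Y_I$ is centric.

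In particular, $Z_iQ_i$ is centric. Apply Lemma \ref{lm:extend} to $Z_iQ_i\trianglelefteq Z_i\prod_{j\in I}Q_j$, with $\tau=c_{t_i}$. It shows that $\sigma_i$ extends in $\calF$ so as to centralize every $Q_j$ with $j\neq i$. Therefore $\sigma\in\Aut_\calF(Y_I)$. A second application, to $Y_I\trianglelefteq Y_IC$ with $\tau=c_t$, completes the proof.
\end{proof}

\begin{theorem}\label{thm:gen}
The system $\calF$ is generated by $\calF_S(T\rtimes W)$ and the elementary automorphisms.
\end{theorem}
\begin{proof}
Let $\calG\subseteq\calF$ be the subsystem they generate, and suppose that $\calG\neq\calF$. Choose an essential subgroup $E$ of largest order with $M:=\Aut_\calG(E)\neq\Aut_\calF(E)$. Then $T\nleq E$. By Theorem \ref{thm:alp}, all morphisms defined on larger subgroups lie in $\calG$, and $M/\Inn(E)$ is strongly $p$-embedded. Take $\alpha$, $A$, $B$, $Z$ and $I$ from Lemmas \ref{lm:key} and \ref{lm:shape}, and set $Y:=AB\trianglelefteq E$.

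\emph{Step 1: for $i\in I$, $X_i$ is a root subgroup and $Z\leq Z_i$.} The subgroup $Z$ is singular, so $Z\leq Z_X$ for some root subgroup $X$. Conjugating in $C_W(Z)$, we may assume that $\gen{X,X_I}$ is a $p$-group. If $X$ were none of the $X_i$ with $i\in I$, then it would centralize $X_I$ and $A=Z\prod(A\cap T_i)\geq C_T(X_I)$, contrary to \eqref{eq:quad}. So the claim holds for one $i\in I$, and for all of them by transitivity.

\emph{Step 2: there are frames $(Q_i,t_i)$ and elements $q_i\in Q_i\setminus T$ with $Y=A\gen{q_i\mid i\in I}$.} Choose $b_i\in B$ of order $p$ in $TX_i\setminus T$. By Lemma \ref{lm:S}(1), we have $b_i=u_iq_i$ with $u_i\in Z_i$ and $q_i\in Q_i$, for a suitable frame. For $i\neq j$, the relations $[b_i,b_j]=[q_i,q_j]=1$ give
\[[u_i,q_j^{-1}]=[u_j,q_i^{-1}]\in T_i\cap T_j.\]
Now $T_i\cap T_j\leq C_T(X_I)\leq A$, so $T_i\cap T_j\leq Z$ by Lemma \ref{lm:shape}. Thus $[u_i,X_I]\leq Z$, and $u_i\in A$, as required.

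\emph{Step 3: $Y=Y_I$ and $Z=Z_I$.} We have $Z\cap T_i\leq Z_i\cap T_i\leq\gen{z_i}$. By transitivity, the first inclusion is an equality for all $i\in I$ or for none. In the first case, $A\cap T_i=Q_i\cap T$. Since $Z\leq Z_I\leq A$, we get $Y=Y_I$, and comparing orders gives $Z=Z_I$.

In the second case, $A\cap T_i=\gen{z_i}$ and $A\leq Z_I$. Choose the $\sigma_i$ so that $q_i\sigma_i\in T$. By Lemma \ref{lm:elem}, $Y$ is toral. So there is $\phi\colon E\to S$ in $\calF$ with $Y\phi\leq T$. As $T\nleq E\phi$, an element of $N_T(E\phi)\setminus E\phi$ yields a non-inner $p$-element $\delta\in\Aut_\calF(E)$ that centralizes $Y$. Let $u\in N_T(E)\setminus A$. Both $c_u$ and $c_u^\alpha$ centralize $E/Y$. So each commutes with $\delta$ modulo the $p$-group of automorphisms that centralize $Y$ and $E/Y$. Hence $\gen{\delta,c_u}$ and $\gen{\delta,c_u^\alpha}$ are $p$-groups, and $\delta\in M\cap M^\alpha$. This contradicts $\alpha\notin M$.

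\emph{Step 4: $[E,t]\leq Y$.} We have $Q_i=Y\cap T_iX_i$, so $E$ permutes the $Q_i$ as well as the $N_i$. Commutation with $q_i$ embeds $N_T(Q_i)/A_{X_i}$ in $A_{X_i}/Z_i$. Since $t_i$ inverts $Z_iQ_i/Z_i$, it centralizes $N_T(Q_i)/A_{X_i}$. Therefore $[N_T(Q_i),t_i]=[A_{X_i},t_i]\leq Q_i$. The group $N_i$ has a normal Sylow $p$-subgroup with cyclic quotient. So every involution of $N_i$ normalizing $Q_i$ is conjugate to $t_i$ under $N_T(Q_i)Q_i$, and thus lies in $t_iQ_i$. It follows that $E$ permutes the cosets $t_iQ_i$, which proves the claim.

\emph{Step 5: conclusion.} By Step 4, $E=YC$ with $C:=C_E(t)$. Regard $\Sigma_i$ as the group of automorphisms of $Y$ that centralize $Z$ and each $Q_j$ with $j\neq i$, normalize $Q_i$, commute with $c_t$, and have determinant $1$ on $Q_iZ/Z$. Then $C$ permutes the $\Sigma_i$ transitively.

Take $x\in B$ as in Lemma \ref{lm:key}(2), and let $x_i$ be the component of $xZ$ in $Q_iZ/Z$. By Lemma \ref{lm:S}(5), $x_i$ lies outside the line $(Q_i\cap T)Z/Z$. Fix $i\in I$, and choose $\sigma_i\in\Sigma_i$ of order $4$ mapping $x_i$ into that line. The $p$-group $N_C(Q_i)$ fixes both $x_i$ and the line, so it centralizes $Q_iZ/Z$ and commutes with $\sigma_i$. The product $\sigma$ of the distinct $C$-conjugates of $\sigma_i$ therefore defines an elementary automorphism $\hat\sigma\in M$ of $E$, with $x\hat\sigma\in A$. Now $\alpha\hat\sigma\notin M$, while $A\cap A\alpha\hat\sigma\geq(Z\gen x)\hat\sigma>Z$. This contradicts Lemma \ref{lm:key}(1).
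\end{proof}

Let $W_0\trianglelefteq W$ be generated by the groups $F_X$, where $X$ runs over the root subgroups.

\begin{corollary}\label{cor:rigid}
Up to isomorphism, $\calF$ is determined by the $W$-module $T$ and the set of walls. Moreover, $C_T(W_0)$ is normal in $\calF$.
\end{corollary}
\begin{proof}
An isomorphism between two such sets of data can be adjusted by an element of $W$ to match the Sylow subgroups $P$. It then matches the generators in Theorem \ref{thm:gen}. The subgroup $C_T(W_0)$ is the intersection of all walls. It is $W$-invariant, and every elementary automorphism is defined on it and centralizes it.
\end{proof}

\section{Some subgroups of $\Aut(T)$}\label{sec:weyl}
In this section, we determine the large factors of $W_0$. Set $K:=\gen\calC$ and $\ov V:=V\otimes\ov\FF_p$. By \eqref{eq:quad}, $W$ is faithful on $V$. The \emph{deleted permutation module} of $\Sym(m)$ is the non-trivial composition factor of its permutation module.

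\begin{proposition}\label{prp:factor}
Let $U$ be a composition factor of $\ov V$ for $K$, of dimension $d$, and let $G$ be the image of $K$ in $\GL(U)$. Let $J$ be the set of $i$ with $[U,X_i]\neq0$. Assume that $b:=|J|\geq2$ and that $X_i$ is a root subgroup for some $i\in J$. Then one of the following holds:
\begin{enumerate}
\item $d\geq2p$, and $G$ is monomial and induces $\Alt(d)$ on the coordinate lines;
\item $G=\Alt(m)$ with $m\geq2p$, and $U$ is the deleted permutation module;
\item $p=5$, $G=W(E_8)'$, and $U$ is the reflection module.
\end{enumerate}
The $X_i$ with $i\in J$ are generated by $p$-cycles in \textup{(1)} and \textup{(2)}, and by Coxeter elements of type $A_4$ in \textup{(3)}. They are conjugate in $K$, and each has a Jordan block of size $p$ on $U$.
\end{proposition}
\begin{proof}
Say that $1\in J$ and that $X_1$ is a root subgroup. For $i\in J$, let $\ov X_i=\gen{x_i}$ be the image of $X_i$, and let $\ov P\in\Syl_p(G)$ be the image of $P\cap K$. We first record four facts.

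(a) \emph{Each $x_i$ has a single non-trivial Jordan block, and $(x_i-1)(x_j-1)=0$ for $i\neq j$.} This is inherited from $V$. If no $x_i$ is a transvection, it follows that the $\ov X_i$ generate a group of order $p^b$.

(b) \emph{A $G$-conjugate of $\ov X_i$ in $\ov P$ equals $\ov X_j$ for some $K$-conjugate $X_j$ of $X_i$.} This follows from Sylow's theorem in $(P\cap K)C_K(U)$.

(c) \emph{If $X_i$ is a root subgroup, then some $h_i\in\Aut(G)$ acts with order $p-1$ on $\ov X_i$ and centralizes $\ov X_j$ for $j\neq i$.} Take $h_i\in F_i$ of order $p-1$, and a composition factor for $K\gen{h_i}$ involving $U$. It is semisimple for $K$, and $X_i$ acts non-trivially on only one summand. So $h_i$ preserves $U$, and Lemma \ref{lm:commute} applies.

(d) \emph{$d<p(b+1)$.} This is clear in type III. Otherwise, let $J'$ be the complement of $J$. The Frattini argument gives $K=C_K(U)N_K(X_{J'})$. So $G$ is generated by the images of the $N_K(X_{J'})$-conjugates $X$ of the $X_i$ with $i\in J$. Each such $X$ satisfies $[V,X,X_{J'}]=[V,X_{J'},X]=1$. Hence $d$ is at most the dimension of $C_V(X_{J'})/\gen{z_l\mid l\in J'}$, which is at most $n-p|J'|<p(b+1)$.

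Suppose that $G$ is imprimitive. Some $x_i$ moves a summand, so the summands have dimension one by (a). The $x_i$ act on them as disjoint $p$-cycles, so $d\geq2p$. A transitive group generated by $p$-cycles is primitive. As $d\geq p+3$, Jordan's theorem gives (1). From now on, $G$ is primitive.

We claim that every non-central normal subgroup of $G$ is irreducible. Otherwise, $G$ preserves a proper tensor decomposition of $U$. By (a), both factors have dimension $2$, and $x_1=x'\otimes x''$ is non-trivial on both. By Dickson's theorem, $G/Z(G)$ is a subdirect product of two groups $\PSL_2(p^f)$ and $\PSL_2(p^{f'})$. It is not simple, so it is their direct product. Then $(x')^4\otimes x''$ is a conjugate of $x_1$ in $\ov P\setminus\ov X_1$, and $h_1$ centralizes it by (b) and (c). As $h_1^2$ preserves both factors, it centralizes $x_1$. This contradiction proves the claim.

Hence $G$ has an irreducible normal subgroup $L$ that is either of symplectic type or a central product of conjugate components. An element of order $p$ that permutes $p$ tensor factors has at least $(2^p-2)/p>1$ blocks of size $p$. So in the second case $L$ is quasisimple.

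Suppose that $\ov L:=L/Z(L)$ is simple of Lie type in characteristic $p$. We work in $\Aut(\ov L)$. Since $\Out(\ov L)'$ is a $p'$-group, (c) shows that the images of the root subgroups $X_i$ lie in $P_0:=\ov P\cap\ov L$, and that their product $D_0$ is direct. By (b), $N:=N_{\ov L}(D_0)$ contains $N_{\ov L}(P_0)$, so it is parabolic, and it acts monomially on $D_0$. The group $O^{p'}(N)/O_p(N)$ is a central product of quasisimple groups of order divisible by $p$. Hence $P_0$ centralizes every normal $p'$-subgroup of $\Aut_N(D_0)$, and in particular the diagonal subgroup. If $u\in P_0$ moved a factor $\ov X_i$ of $D_0$, then $[h_i,u]\in N$ would act diagonally without commuting with $u$. Therefore $D_0\leq Z(P_0)$.

In rank at least two, a non-trivial element of $Z(P_0)$ is a long root element and has a conjugate in $P_0\setminus Z(P_0)$, contrary to (b). So $\ov L$ is $\PSL_2(p^f)$ or $\PSU_3(p^f)$. Then $\ov X_1$ has at least $(p^f-1)/(2(p-1))$ conjugates in $Z(P_0)\cong C_p^f$. These are independent, so $f=1$. Now $\Out(\ov L)$ is a $p'$-group, and $P_0$ contains some $\ov X_j\neq\ov X_1=Z(P_0)$. Thus $\ov L=\PSU_3(p)$, and the conjugates of $\ov X_j$ under $N_{\ov L}(P_0)$ generate the non-abelian group $P_0$. This again contradicts (b).

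A finite irreducible group generated by transvections in characteristic $p\geq5$ is a special linear, symplectic or special unitary group in characteristic $p$ \cite{ZS}. By what we have shown, $G$ contains no transvection. So $G$ has $p$-rank at least $b$. If $L$ is an $r$-group of symplectic type, then $d=r^m$ and $\Sp_{2m}(r)$ has $p$-rank at least $b$. This gives $d\geq(p-1)^b\geq p(b+1)$, contrary to (d). So $L$ is quasisimple, and Lemma \ref{lm:degrees} applies.

In $\PSU_3(4)$, $G_2(4)$, $\mathrm J_2$ and $\mathrm{Suz}$, a Sylow $5$-subgroup has order $25$, and an element of order $3$ acts on it non-trivially \cite{atlas}. Such an element cannot preserve $\{\ov X_1,\ov X_2\}$, so (b) excludes these groups. If $L=2.\Alt(10)$, then (b) forces $x_1$ to be a $5$-cycle. It is centralized by a perfect subgroup $2.\Alt(5)$ containing $-1$. This subgroup acts trivially on the uniserial $\ov X_1$-module $[U,x_1]$, which is absurd.

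This leaves (2) and (3), with $G=L$ because $G$ is generated by $p$-elements. In each case, (a) identifies the class of $\ov X_i$, and (b) gives conjugacy in $K$.
\end{proof}

Join two members of $\calC$ if they do not commute, and let $\calC_1,\dots,\calC_s$ be the connected components. Each is normalized by $K$. Set $I_j:=\{i\mid X_i\in\calC_j\}$ and $a_j:=|I_j|\geq1$.

\begin{lemma}\label{lm:comp}
Assume that $O_p(\calF)=1$. Then every member of $\calC$ is a root subgroup, and each $\calC_j$ is a $K$-class. The groups $W_j:=\gen{F_X\mid X\in\calC_j}$ satisfy $[W_j,W_l]=1$ and $[T,W_j,W_l]=1$ for $j\neq l$. If $a_j\geq2$, then $W_j$ is faithful on $[V,W_j]$, and $[\ov V,W_j]$ is a module $U$ as in Proposition \ref{prp:factor}, with $J=I_j$.
\end{lemma}
\begin{proof}
Let $X$ be a root subgroup, and let $X'\in\calC$ not be $K$-conjugate to $X$. By Proposition \ref{prp:factor}, there is no composition factor of $\ov V$ on which both act non-trivially. So $\gen{X,X'}$ is a $p$-group and is abelian. Thus the component of $X$ is its $K$-class. If $X'$ is not a root subgroup, it therefore commutes with every root subgroup. Then $[T,X']\leq C_T(W_0)$ by Lemma \ref{lm:commute}, whereas $C_T(W_0)=1$ by Corollary \ref{cor:rigid}. The commutator relations follow from Lemma \ref{lm:commute}.

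Let $a_j\geq2$ and $X\in\calC_j$. As $X$ is not an isolated vertex, $X\nleq O_p(K)$. So $X$ acts non-trivially on a composition factor $U$, with $J=I_j$. It has a block of size $p$ there, so it is trivial on all other factors. Hence $U$ occurs as a factor $V_2/V_1$ in a composition series for $W_0$, with $V_1\leq C_{\ov V}(X)$, $z_X\in V_2\setminus V_1$ and $\ov V=V_2+C_{\ov V}(X)$. Since $[C_V(X),F_X]\leq\gen{z_X}$, the group $W_j$ centralizes $V_1$ and $\ov V/V_2$. Now $[\ov V,W_j]\cap V_1$ is centralized by $W_0$, so it is zero and $[\ov V,W_j]\cong U$. The kernel of $W_j$ on this module is quadratic on $V$, so it is trivial by \eqref{eq:quad}.
\end{proof}

Let $G^+(d)$ be the subgroup of index $2$ in $G(p-1,1,d)$ in which the product of the non-zero entries is a square exactly when the underlying permutation is even.

\begin{proposition}\label{prp:weyl}
Assume that $O_p(\calF)=1$ and $a_j\geq2$. Then $W_j$, acting on $[V,W_j]$, is one of the following:
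\begin{enumerate}
\item $G(m,m,d)$ with $1<m\mid p-1$, or $G^+(d)$, on the natural module, where $a_j=\lfloor d/p\rfloor$;
\item $\Sym(m)$ on the deleted permutation module, where $a_j=\lfloor m/p\rfloor$;
\item $W(E_8)$ on the reflection module, where $p=5$ and $a_j=2$.
\end{enumerate}
For $G^+(d)$, the walls $Z_X$ with $X\in\calC_j$ have type $\calH$, and meet $[V,W_j]$ in the span of the coordinates not moved by $X$. In the other cases they have type $\calB$. In \textup{(2)} and \textup{(3)}, let $\Lambda\leq\Lambda^*$ be the root and weight lattices. Then, for some $l$, $T/C_T(W_j)$ is isomorphic to a submodule of $\Lambda^*/p^l\Lambda^*$ containing the image of $\Lambda$.
\end{proposition}
\begin{proof}
Use the notation of Proposition \ref{prp:factor}, so that $G\trianglelefteq W_j\leq\GL(U)$. The values of $a_j$ follow from fact (b) in its proof. Fix $X\in\calC_j$ and $h\in F_X$ of order $p-1$. Then $W_j=G\gen h$, and $h$ centralizes $C_U(X)/\gen{z_X}$.

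Suppose that $G$ is monomial, with diagonal subgroup $\Delta=O_{p'}(G)$. If $\Delta$ were scalar, then $G$ would be a perfect central extension of $\Alt(d)$. The stabilizer of a line would be perfect, and $U$ would be a permutation module, which is reducible. So the lines afford distinct characters of $\Delta$. They are permuted by $W_j$ and by the Galois group of $\ov\FF_p$. The latter commutes with $\Alt(d)$, so it fixes each line. Thus $W_j\leq G(p-1,1,d)$.

Choose $X'\in\calC_j$ whose support meets that of $X$ in one point. After rescaling the basis, $X$ and $X'$ consist of permutation matrices and generate $\Alt(2p-1)$. The element $h$ fixes the basis vectors outside the support of $X$. On the support, it is a $(p-1)$-cycle multiplied by its eigenvalue $\lambda$ on $z_X$.

In type $\calB$, we have $\lambda=1$, so $F_X\leq\Sym(2p-1)\leq W_j$. Then $W_j$ is generated by conjugates of a transposition, so it is $G(m,m,d)$ after rescaling. Here $m>1$ by irreducibility. In type $\calH$, $\lambda$ generates $\FF_p^\times$. Take $y\in\Alt(2p-1)$ that changes the support of $X$ by one point. Then $h^{-1}h^y$ is the product of an element of $\Alt(2p-1)$ and a diagonal matrix with entries $\lambda,\lambda^{-1},1,\dots,1$ in some order. So $W_j$ contains all diagonal matrices of determinant $1$. Together with $G$ and $h$, these generate $G^+(d)$.

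In the other cases, let $R$ be $\Sym(m)$ or $W(E_8)$. The normalizer of $G$ in $\GL(U)$ is $\ov\FF_p^\times R$. Take $w$ in the parabolic subgroup $\Sym(p)\geq X$ that acts on $X$ as $h$ does. Then $hw^{-1}\in X\times\ov\FF_p^\times\times R_1$, where $R_1$ is $\Sym(m-p)$ or $\Sym(5)$. Both $h$ and $w$ centralize $C_U(X)/\gen{z_X}$. This module involves the deleted permutation module of $R_1$, so $\ov\FF_p^\times\times R_1$ acts on it faithfully. Hence $h$ is a $(p-1)$-cycle in $\Sym(p)$. Thus $Z_X$ has type $\calB$ and $W_j=R$.

Finally, let $s_1,\dots,s_r$ be simple reflections of $R$. Each $[V,s_i]$ has order $p$, so the groups $[T,s_i]=\gen{\alpha_i}$ are cyclic of a common order $p^l$, and they intersect pairwise trivially. In additive notation, write $us_i=u-f_i(u)\alpha_i$ with $f_i\colon T\to\Z/p^l$. We have $f_i(\alpha_i)=2$. The Coxeter relations give $f_i(\alpha_{i'})=0$ for distinct non-adjacent nodes, and $f_i(\alpha_{i'})f_{i'}(\alpha_i)=1$ for adjacent ones. The diagram is a tree, so we can rescale to make $(f_i(\alpha_{i'}))$ the Cartan matrix. Then $(f_1,\dots,f_r)$ is an $R$-homomorphism $T\to\Lambda^*/p^l\Lambda^*$ with kernel $C_T(R)$, and it maps the $\alpha_i$ to the simple roots.
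\end{proof}

\section{Fusion Systems on a Sylow $p$-subgroup of $\PSL_n(q)$ and $E_8(q)$}\label{sec:psl}
In this section, $S$ has type II or III. By Dirichlet's theorem, there is a prime $r$ that is a primitive root modulo $p$ and for which $r^{p-1}-1$ has $p$-part $p^k$. Set $q:=r^{p-1}$, and let $G$ be $\PSL_n(q)$ or $E_8(q)$ according to the type. Then $S\in\Syl_p(G)$.

\begin{theorem}\label{thm:psl}
Let $\calF$ be a saturated fusion system on $S$ with $O_p(\calF)=1$. Then $\calF$ is realized by an extension of $G$ by a group of field automorphisms. If $\calF$ is simple, then $\calF\cong\calF_S(G)$.
\end{theorem}
\begin{proof}
If $s>1$, then by Lemma \ref{lm:S}(2), $\prod_{i\in I_1}z_i$ is a non-trivial element of $[T,W_1]\cap\prod_{j>1}[T,W_j]$. By Lemma \ref{lm:comp} it lies in $C_T(W_0)=1$, a contradiction. So $s=1$, and Proposition \ref{prp:weyl} applies to $W_0$.

In type II we have $\dim V<n=pa$, and in type III we have $\dim V=8$ and $pa=10$. This excludes the monomial groups and leaves $\Sym(pa)$ and $W(E_8)$. When $p=5$ and $a=2$, let $g\in P$ have two cycles. Then $(g-1)^4$ is zero on the $E_8$ lattice modulo $5$, but not on the deleted permutation module of $\Sym(10)$. So $W_0=\Sym(n)$ in type II, and $W_0=W(E_8)$ in type III. Comparing exponents and orders in the last statement of Proposition \ref{prp:weyl}, we see that $T$ is the image of $\Lambda$ in $\Lambda^*/p^k\Lambda^*$ as a $W_0$-module. The walls are the subgroups $C_T(X)$ for $X\in\calC$.

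The group $W$ permutes the reflections of $W_0$, so it induces inner automorphisms on $W_0$. An element of $C_W(W_0)$ acts by one scalar on the cyclic groups $[T,s']$, as $s'$ runs over the reflections, and these groups generate $T$. Since $P\leq W_0$, we get $W=W_0C$ for a group $C$ of scalars of order dividing $p-1$. The field automorphisms of $G$ induce all such scalars on $T$. The corresponding extensions of $G$ have corefree fusion systems by Theorem \ref{thm:known}, so Corollary \ref{cor:rigid} shows that one of them realizes $\calF$. Each of these systems contains $\calF_S(G)$ as a normal subsystem.
\end{proof}

Thus there are exactly $D$ corefree systems in type II. In type III there are two, because $-1\in W(E_8)$.

\section{Fusion Systems on a Sylow $p$-subgroup of $C_{p^k}\wr\Sym(n)$}\label{sec:wreath}
In this section, $S=S_{n,k}$ with $n\geq2p$, and $\calF$ is a corefree saturated fusion system on $S$. We set
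\[T^{(j)}:=[T,W_j],\qquad P_j:=P\cap W_j,\qquad S_j:=T^{(j)}P_j,\qquad O_j:=\prod_{l\neq j}T^{(l)}.\]

\begin{lemma}\label{lm:split}
The group $T\rtimes W_0$ is the direct product of the groups $T^{(j)}\rtimes W_j$. We have $C_S(O_j)=S_j\times O_j$ and $S_j\cong S_{n_j,k}$, where $\sum n_j=n$ and $\lfloor n_j/p\rfloor=a_j$. If $a_j\geq2$, then $T^{(j)}$ is the reduction modulo $p^k$ of the natural lattice for $W_j$, which is one of
\[G^+(n_j)\ \ (k=1),\qquad\Sym(n_j+1)\ \ (p\nmid n_j+1),\qquad G(m,m,n_j)\ \ (1<m\mid p-1).\]
\end{lemma}
\begin{proof}
The module $V\cong T/\Phi(T)$ is a $p$-permutation module for $W_0$. Such modules, and the homomorphisms between them, lift to characteristic zero \cite[Corollary 3.11.4]{Ben}. So $V/[V,W_0]$ has the same dimension as $C_V(W_0)=1$, and $T=[T,W_0]$. Since $T^{(j)}\cap O_j\leq C_T(W_0)$, the first statement follows from Lemma \ref{lm:comp}.

An element of $C_P(O_j)$ centralizes $T_i$ for each $i\notin I_j$. So it moves only the $pa_j$ points in the support of $X_{I_j}$. By the Krull--Schmidt theorem, $T^{(j)}$ is, as a $P_j$-module, the sum of the permutation module on these points and a trivial module. Thus its rank $n_j$ is at least $pa_j$. Summing over $j$ gives $\lfloor n_j/p\rfloor=a_j$.

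Let $a_j\geq2$. The bound $n_j\geq pa_j$ excludes $W(E_8)$, and also $\Sym(m)$ with $p\mid m$, in Proposition \ref{prp:weyl}. For the remaining symmetric groups, that proposition identifies $T^{(j)}$. In the monomial cases, $T^{(j)}$ is the direct sum of $n_j$ cyclic eigenspaces for the diagonal subgroup. The stabilizer of one of them has no quotient of order $p$, so it acts through the $(p-1)$th roots of unity. Hence $T^{(j)}$ is the natural induced module. The condition $k=1$ comes from Lemma \ref{lm:commute}.

In all cases, $P_j\leq C_P(O_j)$ has the order of a Sylow $p$-subgroup of $\Sym(pa_j)$. The remaining statements follow.
\end{proof}

Table \ref{tbl:simple} lists a fusion system for each of these groups. In it, $q$ is a prime power such that $q^e-1$ has $p$-part $p^k$, where $e$ is the order of $q$ modulo $p$.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c|c}
Automizer of $T$ & Walls & Condition & Fusion system\\ \hline
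$G^+(n)$ & $\calH$ & $k=1$ & $\calF_p(\Alt(pn))$\\
$\Sym(n+1)$ & $\calB$ & $p\nmid n+1$ & $\calF_p(\PSL_{n+1}(q))$, $e=1$\\
$G(2,2,n)$ & $\calB$ & none & $\calF_p(\mathrm P\Omega^+_{2n}(q))$, $e=1$\\
$G(m,m,n)$ & $\calB$ & $3\leq m\mid p-1$ & $O^{p'}(\calF_p(\GL_{mn}(q)))$, $e=m$
\end{tabular}
\caption{The simple fusion systems on $S_{n,k}$ for $n\geq2p$.}\label{tbl:simple}
\end{table}

\begin{proposition}\label{prp:connected}
The systems in Table \ref{tbl:simple} are simple and pairwise non-isomorphic, with the automizers and walls shown. If $s=1$, then $O^{p'}(\calF)$ is one of them.
\end{proposition}
\begin{proof}
Let $G$ be the finite group in a row of the table, and set $\calG:=O^{p'}(\calF_S(G))$. By Theorem \ref{thm:known}, $\calG$ is simple, and hence corefree. Its automizer of $T$ contains $O^{p'}(\Aut_G(T))$, so the graph on its set $\calC$ is connected. By Lemma \ref{lm:split}, $\Aut_\calG(T)$ has a normal subgroup from the first column. In the first three rows, $\Aut_G(T)$ is the group shown, so this normal subgroup is $\Aut_G(T)$ and $\calG=\calF_S(G)$. In the last row, $\Aut_\calG(T)$ has index $m$ in $\Aut_G(T)=G(m,1,n)$ by Theorem \ref{thm:known}, so it is $G(m,m,n)$. The automizers distinguish the systems.

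Now let $s=1$. By Lemma \ref{lm:split} and Proposition \ref{prp:weyl}, we can identify one of these systems $\calG$ with a system on $S$ that has the same walls as $\calF$ and satisfies $N_\calG(T)=\calF_S(T\rtimes W_0)$. The two systems have the same elementary automorphisms. By Theorem \ref{thm:gen} and the Frattini argument, $\calF$ is generated by $\calG$ and $\Aut_\calF(S)$, and the latter normalizes $\calG$. So $\calG$ is weakly normal in $\calF$, and $\calG=O^{p'}(\calF)$ by Lemma \ref{lm:normal}.
\end{proof}

\begin{theorem}\label{thm:wreath}
The system $\calF$ has a normal subsystem $\calF_1\times\dots\times\calF_s$ on $S_0:=S_1\times\dots\times S_s\geq T$. Each $\calF_j$ is reduced. If $n_j\geq2p$, then $\calF_j$ appears in Table \ref{tbl:simple}, with $n_j$ in place of $n$.
\end{theorem}
\begin{proof}
Set $S_j^*:=\prod_{l\neq j}S_l$. Let $\calG_j$ be the fusion system on $S_j$ consisting of the maps $\phi$ for which $\phi\times\mathrm{id}_{S_j^*}$ lies in $\calF$. Then $\calG:=\calG_1\times\dots\times\calG_s$ is a subsystem of $\calF$ containing $\calF_{S_0}(T\rtimes W_0)$. The group $N:=N_{T\rtimes W}(S_0)$ permutes the $S_j$ and the $\calG_j$, and $T\rtimes W=(T\rtimes W_0)N$.

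Let $\hat\sigma$ be an elementary automorphism of $Y_IC$. It preserves $Y_IC\cap S_0=Y_I(C\cap S_0)$. Let $C_j$ be the projection of $C\cap S_0$ to $S_j$. If $I\cap I_j\neq\varnothing$, then the $\sigma_i$ with $i\in I\cap I_j$ and the group $C_j\times S_j^*$ define an elementary automorphism that centralizes $S_j^*$. So the restriction of $\hat\sigma$ to $Y_I(C\cap S_0)$ lies in $\calG$. By Theorem \ref{thm:gen}, $S_0$ is strongly closed, and every $\calF$-morphism between its subgroups is a $\calG$-morphism followed by conjugation by an element of $N$.

In particular, the $\calF$-conjugates of $S_j^*$ are its $N$-conjugates. By Lemma \ref{lm:split}, $C_S(S_j^*)=S_j\times Z(S_j^*)$ for every $j$, so $S_j^*$ is fully centralized. Also, a morphism that centralizes $S_j^*$ maps subgroups of $S_j$ into $S_j$. Hence $\calG_j\cong C_\calF(S_j^*)/Z(S_j^*)$ is saturated, and $\calG$ is weakly normal in $\calF$. Set $\calF_j:=O^{p'}(\calG_j)$. By Lemma \ref{lm:normal}, $\calF_1\times\dots\times\calF_s$ is normal in $\calF$, and each $\calF_j$ is corefree.

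The automizer of $T^{(j)}$ in $\calF_j$ contains $\gen{\calC_j}$. If $n_j\geq2p$, then Proposition \ref{prp:connected} applies to $\calF_j=O^{p'}(\calF_j)$. Otherwise, $P_j=X$ has order $p$. Take $h\in F_X$ of order $p-1$, and the frame $(Q_X,h^{(p-1)/2})$. The group $\Sigma$ is generated by its elements of order $4$, so it acts by $\calG_j$-automorphisms on the centric subgroup $Z_XQ_X\cap S_j$. It is also generated by $p$-elements, and it contains the restriction of $c_h$. So $c_h\in\Aut_{\calF_j}(S_j)$, by the construction of $O^{p'}$ in \cite[Section I.7]{AKO}. The focal subgroup of $\calF_j$ therefore contains $[T^{(j)},W_j]X=S_j$, and $\calF_j$ is reduced.
\end{proof}

\begin{corollary}\label{cor:simple}
For $n\geq2p$, the simple fusion systems on $S_{n,k}$ are those in Table \ref{tbl:simple}.
\end{corollary}
\begin{proof}
A simple system equals its normal subsystem $\calF_1\times\dots\times\calF_s$, and then $s=1$.
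\end{proof}

Together with Lemma \ref{lm:sylow} and Theorems \ref{thm:known} and \ref{thm:psl}, these results prove Theorems \ref{thm-1} and \ref{thm-2} and give the counts in Table \ref{tbl:count}.

\appendix
\section{Representations of small degree}\label{sec:app}
Here we give the numerical comparison used in Proposition \ref{prp:factor}.

\begin{lemma}\label{lm:degrees}
Let $L\leq\GL_d(\ov\FF_p)$ be a finite irreducible quasisimple group such that $\ov L:=L/Z(L)$ is not of Lie type in characteristic $p$. Assume that $\Aut(\ov L)$ has $p$-rank at least $b\geq2$, and that $d<p(b+1)$. Then one of the following holds:
\begin{enumerate}
\item $L=\Alt(m)$ with $m\geq2p$, acting on the deleted permutation module;
\item $p=5$, $b=2$, $d=8$, and $L$ is $2.\Alt(10)$ or $W(E_8)'$;
\item $p=5$, $b=2$, and $\ov L$ is $\PSU_3(4)$, $G_2(4)$, $\mathrm J_2$ or $\mathrm{Suz}$.
\end{enumerate}
\end{lemma}
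\begin{proof}
If $\ov L=\Alt(m)$, then $m\geq pb\geq10$ and $d<3m/2$. By \cite{Jam}, \cite{KT} and, for small $m$, \cite{HM}, the only such modules are the deleted permutation module and the spin module of $2.\Alt(10)$ of degree $8$ in characteristic $5$. For the sporadic groups, comparing the $p$-ranks in \cite[Table 5.6.1]{GLS} with the minimal degrees in \cite{Jan} leaves $\mathrm J_2$ and $\mathrm{Suz}$ at $p=5$.

Let $\ov L$ be of Lie type over $\FF_q$, and let $\rho$ be the $p$-rank of its group of inner-diagonal automorphisms \cite[Section 4.10]{GLS}. Either $b\leq\rho$, or $b=\rho+1$ and $q=q_0^p$. In the second case, $q_0\equiv q\pmod p$. We use the Landazuri--Seitz bounds for $d$ \cite[Table 5.3.A]{KL}, and ignore the small groups whose automorphism groups have cyclic Sylow $p$-subgroups.

\emph{Symplectic and orthogonal groups of rank $m\geq2$.} Let $f$ be minimal with $p\mid q^{2f}-1$. Then $\rho f\leq m$ and $q^f\geq p-1$, with $q^f\geq2p-1$ if $q$ is odd. Apart from $\Omega_8^+(2)$, we have $d\geq q^m$ for $q$ even and $d\geq(q^m-1)/2$ for $q$ odd. So $d\geq(p-1)^\rho$, which is at least $p(\rho+1)$ when $\rho\geq2$. If $q=q_0^p$, then $q^f\geq(p-1)^5$ and $d\geq p(\rho+2)$. For $\Omega_8^+(2)$ we have $p=5$ and $b=2$, and \cite{HM} gives $L=W(E_8)'$ and $d=8$.

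\emph{The groups $\PSL_N^\epsilon(q)$.} If $N=2$, then $\rho=1$ and $q=q_0^p\geq(p-1)^5$, so $d\geq(q-1)/2\geq3p$. If $N\geq3$, then $d\geq(q^N-q)/(q+1)$. Let $e$ be the order of $\epsilon q$ modulo $p$. If $e=1$, then $\rho=N-1$ and $p\leq q+1$. If $e>1$, then $\rho e\leq N$ and $p\leq(q^e-1)/(q-1)$. For $\rho\geq2$, these inequalities give $d\geq p(\rho+1)$ unless $\ov L=\PSU_3(4)$. If $q=q_0^p$, then the same bounds on $p$ hold with $q_0$ in place of $q$, and $d\geq q^{N-1}/2\geq(p/2)^{5\rho}/2\geq p(\rho+2)$.

\emph{Exceptional groups.} Let $\ell$ be the rank of the algebraic group. If $\rho\geq2$, then $p^\rho\leq(q+1)^\ell$, so $p(\rho+1)\leq3(q+1)^{\ell/2}$. The bound for $d$ is at least this large unless $\ov L$ is $G_2(4)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$. The last two groups have $\rho=2$, with $p=7$, $d\geq24$ and $p=5$, $d\geq16$ respectively. If $q=q_0^p$, then $d\geq q\geq3p$ for the Suzuki groups, where $\rho=1$, and $d\geq q^2\geq10p\geq p(\rho+2)$ for the others.
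\end{proof}

\end{document}
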